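\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[Quantum dimensional reduction of Courant sigma models]{Quantum dimensional reduction of Courant sigma models and Haar densities on Poisson groupoids}
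\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, to all orders of perturbation theory and for every closed oriented surface $\Sigma$, that the Courant sigma model of a Lie bialgebroid on $\Sigma\times[0,1]$ reduces to the Poisson sigma model of the integrating Poisson groupoid. Cabrera and Cueca predicted this from a formal path integral argument. The reduction turns out to be one-loop exact: trees produce the Poisson structure, one-loop graphs couple the Euler form of $\Sigma$ to a Haar density of the groupoid, and nothing else survives. The only anomaly is the modular cocycle of the Lie algebroid on the boundary. Every Poisson cocycle is the reduction of a line observable of the 3d theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Topological sigma models of different dimensions are related by compactification, and the value of such a relation depends on whether it survives quantization. A basic instance connects the 3d Courant sigma model (CSM) \cite{Ro}, which contains Chern--Simons theory, with the 2d Poisson sigma model (PSM), which underlies Kontsevich's star product. Cabrera and Cueca \cite[Claim 1.1]{CC} argued that the CSM of the double of a Lie bialgebroid, placed on $\Sigma\times I$ with $I=[0,1]$, has the same expectation values as the PSM on $\Sigma$ of the integrating Poisson groupoid.

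Their argument has a rigorous Lie-theoretic part and a heuristic part. The heuristic part uses a gauge whose propagator contains a delta function along $\Sigma$, so that loops carry undefined factors $\delta(0)$. It leaves open whether anomalies spoil the equality, which measure the groupoid acquires, and which observables of the PSM are reached. We answer these three questions to all orders of perturbation theory. We work in the Lorenz gauge, where the 3d Feynman integrals make sense, and follow each of them as the interval shrinks.

\medskip
\noindent{\bf Main ingredients.}
Let $(A,A^*)$ be a Lie bialgebroid over $M$ with $A$ integrable, and let $(G\rightrightarrows M,\pi_G)$ be its source-simply-connected Poisson groupoid \cite{MX}. Fix a Berezinian density $\nu$ on $A^*[1]$. It determines a modular cocycle $\md_\nu\in\Gamma(A)$ of $A^*$, and a density $\mu_\nu$ on $G$ which is the geometric mean of a left and a right Haar density.

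Let $\Sigma$ be a closed oriented surface with metric $g_\Sigma$ and Euler form $\eu$. Give $\Sigma\times I$ the metric $g_\Sigma+\eps^2ds^2$, with $0<\eps\le1$, and impose the boundary condition $A^*$. Every $A$-path is a classical solution of the CSM. Expanding around it and integrating out the non-harmonic fields gives an effective action $W_\eps$. It is a formal function on a finite-dimensional space $\cH$ of residual fields, which carries a BV Laplacian $\Delta$. We include observables in the action with nilpotent coefficients, so that $W_\eps$ also records their correlators.

\medskip
\noindent{\bf Main field-theoretic result.}

\begin{theorem}\label{main}
For every $\Sigma$, every $g\in G$ and every $A$-path representing $g$, the following hold to all orders in $\hbar$.
\begin{enumerate}
\item[(a)] The Feynman integrals of the CSM converge without counterterms. As $\eps\to0$, $W_\eps$ converges to the effective action $W_0$ of the PSM on $\Sigma$ with target $(G,\pi_G,\mu_\nu)$, expanded in a chart around $g$. In the limit, each observable $f$ is replaced by its classical reduction $f_\red$.
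\item[(b)] The only anomaly is the one-loop term \eqref{anomaly}, supported on $\Sigma\times\partial I$ and proportional to $\eu\wedge\md_\nu$. If $\md_\nu=0$ or $\Sigma$ is flat, then
\[
\Delta e^{W_\eps/\hbar}=0,\qquad \partial_\eps e^{W_\eps/\hbar}=\Delta\big(R_\eps\, e^{W_\eps/\hbar}\big),
\]
with $R_\eps$ integrable on $(0,1]$. Thus the CSM on a cylinder of finite length is BV-equivalent to the PSM. In particular, $e^{W_\eps/\hbar}-e^{W_0/\hbar}$ is $\Delta$-exact.
\item[(c)] Every formal multivector field at $g$ which commutes with $\pi_G$ is $f_\red$ for some observable $f$ of the CSM.
\end{enumerate}
\end{theorem}

This proves the claim of \cite{CC} in perturbation theory. The hypothesis in (b) cannot be dropped; see Section \ref{sec:bialg}.

\medskip
\noindent{\bf Summary of arguments and outline.}
Section \ref{sec:geom} recalls the geometry and Section \ref{sec:ft} defines the theories. The proof then has three steps:
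\[
W_\eps\ \overset{(1)}{\sim}\ \lim_{\eps\to0}W_\eps\ \overset{(2)}{=}\ W_{\Sigma}\big(\Pi+\hbar\,\eu\,\Lambda\big)\ \overset{(3)}{=}\ W_{PSM(\Sigma,\,G,\,\pi_G,\,\mu_\nu)} .
\]
Here $\Pi$ and $\Lambda$ are the tree and one-loop parts of the effective action of the interval alone, and $W_\Sigma$ is the 2d effective action of the indicated interaction.

Steps (1) and (2) occupy Section \ref{sec:feyn}. With Schwinger parameters, a Feynman integrand on $\Sigma\times I$ is the product of a form coming from $\Sigma$ and a form coming from $I$. Both extend smoothly to a compactification of the parameter space. The key point is that, when a subgraph with $h$ loops shrinks, it contributes exactly $\eu^h$ to the first form, whatever the ratios of its parameters. Since $\eu^2=0$, this disposes of all higher loops at once, both in the limit and in the anomaly. Step (3) is Lie-theoretic and is carried out in Section \ref{sec:lie}. Section \ref{sec:ex} contains examples.

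\medskip
\noindent{\bf Related results in the literature.}
The formal reduction in \cite{CC} rests on \cite{BCZ} and extends the linear case \cite{CQZ}. Chern--Simons theory has been computed in singular gauges of the same kind on $\Sigma\times S^1$ \cite{BT} and on $\Sigma\times I$ \cite{CMW}, with a separate regularization of the resulting determinants. Theorem \ref{thm:limit} derives a rule for $\delta(0)$ from the Lorenz gauge, and it also controls graphs that mix harmonic and non-harmonic modes of $I$. For perturbation theory in general we follow \cite{AS,Co2,CMR}, and for the PSM with a volume form and on closed surfaces we follow \cite{CFe,BCM}. Recent work on higher Poisson sigma models and quantum groups includes \cite{Ze}.

Heat kernel forms on spaces of metric graphs were used by Costello \cite{Co1}, and compactified Schwinger spaces by Wang and Williams \cite{Wa,WW}. The case $u=0$ of Lemma \ref{lem:gauss} is the flat non-renormalization theorem of \cite{BG,WW}, which extends a vanishing lemma of Kontsevich \cite{Ko}. See \cite{BH} for its relation to Pfaffians, and \cite{KW} for equivariant graph integrals on $\bR^n$. The effective action of an interval for a Lie algebra is computed in \cite{Mn}. The averaging chart of Section \ref{sec:lie} goes back to Karasev \cite{Ka}.

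\medskip
\noindent{\bf Outlook.}
Theorem \ref{main} compares the two formal expansions at each point of $G$. We do not construct the remaining integral over the residual fields and over $G$. We also do not treat surfaces with boundary, where Lemma \ref{lem:sigma} would acquire boundary terms.

\medskip
\noindent{\bf About the presentation.}
We write the weight of the path integral as $e^{S/\hbar}$, with $\hbar$ formal. Signs follow the Koszul rule, and orientations are fixed so that the equation of motion of $p$ below is the $A$-path equation. We write $\pm$ only for signs on which no conclusion depends.

\section{Preliminaries I: Lie bialgebroids, paths and densities}\label{sec:geom}

\subsection{Supergeometric formulation}
The double $A\oplus A^*$ is encoded by $T^*[2]A[1]$, with coordinates $x^i,a^\alpha,b_\alpha,p_i$ of degrees $0,1,1,2$, and by the function $\theta=\theta_A+\theta_*$, where
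\[
\theta_A=\rho^i_\alpha a^\alpha p_i+\tfrac12C^\gamma_{\alpha\beta}a^\alpha a^\beta b_\gamma,\qquad
\theta_*=\tilde\rho^{\alpha i}b_\alpha p_i+\tfrac12\tilde C^{\alpha\beta}_\gamma b_\alpha b_\beta a^\gamma,\qquad\{\theta,\theta\}=0 .
\]
We abbreviate $q=(x,b)$ and $c=(p,a)$. The function $\theta$ vanishes on the Lagrangian $A^*[1]=\{c=0\}$, and its Hamiltonian vector field restricts there to the Lie algebroid differential $d_*$ of $A^*$.

\subsection{Path integration}
The groupoid $G$ is the space of $A$-paths modulo homotopy. We write a path as $(X(s),Y(s))$, with $X$ its base path. We use two known facts.

\begin{enumerate}
\item[(L1)] \cite[\S1]{CF}. A variation of an $A$-path with $X(0)$ fixed has the form $\delta X=\rho\beta$, $\delta Y=\beta'-\mathsf N\beta$ for a unique $\beta$ with $\beta(0)=0$. Here $\beta'=\mathsf N\beta$ is the equation of motion of $\theta_A$, linearized in the $0$-form component $\beta$ of $a$. The induced variation in $G$ is the right translate of $\beta(1)$. The same holds with the two endpoints exchanged and left translation, up to sign.
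\item[(L2)] \cite[Proposition 5.4, Theorem 5.5]{CC}. Consider fields on $I$ of the form $(x,a,b,p)=(X,\,Y ds,\,B,\,\Xi\, ds)$. Let $\cC$ be the set where $X$ and $B$ satisfy the equations of motion of $\theta_A$. There is a reduction map $\cC\to T^*[1]G$ covering the map from $A$-paths to $G$. It pulls back the Liouville form to $\int_I(\Xi\,\delta X+B\,\delta Y)ds$ and the function $\pi_G$ to $\int_I\theta_*$.
\end{enumerate}

\subsection{Densities}
A Berezinian density $\nu$ on $A^*[1]$ is a positive section of $|\det T^*M|\otimes|\det A^*|$. The divergence of $d_*$ with respect to $\nu$ is a section $\md_\nu$ of $A$ which represents the modular class of $A^*$ \cite{ELW}. So $\nu$ can be chosen with $\md_\nu=0$ exactly when $A^*$ is unimodular.

Let $\bs,\bt$ be the source and target maps of $G$. Translations identify $\ker d\bs$ with $\bt^*A$ and $\ker d\bt$ with $\bs^*A$. Hence
\begin{equation}\label{haar}
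|\det T^*G|\ \cong\ \bs^*|\det T^*M|\otimes\bt^*|\det A^*|\ \cong\ \bt^*|\det T^*M|\otimes\bs^*|\det A^*| .
\end{equation}
Multiplying the two identifications, we see that $\mu_\nu=(\bs^*\nu\otimes\bt^*\nu)^{1/2}$ is a density on $G$.

\section{Preliminaries II: the perturbative field theories}\label{sec:ft}

\subsection{Expansion around an algebroid path}\label{sec:expand}
An $A$-path $(X_0,Y_0)$ gives the classical solution $x=X_0(s)$, $a=Y_0(s)ds$, $b=p=0$ on $\Sigma\times I$. Choose a smooth family of vector bundle charts of $A$, centred at $X_0(s)$, in which $\nu$ is the standard density. Lift them to $T^*[2]A[1]$ and shift $a$ by $Y_0ds$. The motion of the charts adds to the action a term linear in $(p,b)$, and the shift adds $ds\,Y_0^\alpha\,\partial\theta/\partial a^\alpha$. The action becomes
\[
\int_{\Sigma\times I}\big(p_i\,dx^i+b_\alpha\,da^\alpha+\Theta\big),\qquad \Theta=\Theta_A+\Theta_*,
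\]
\[
\Theta_A=\theta_A+ds\,(\mathsf v^ip_i+\mathsf m^\alpha_\beta a^\beta b_\alpha),\qquad
\Theta_*=\theta_*+\tfrac12ds\,\mathsf w^{\alpha\beta}b_\alpha b_\beta .
\]
All coefficients are functions of $(s,x)$, and we expand them at $x=0$. The path equation says that $\mathsf v(s,0)=0$. Composing the charts with linear maps which solve a linear ODE in $s$, we also arrange that $\partial_x\mathsf v(s,0)=0$ and $\mathsf m(s,0)=0$. After this, $\nu$ is a constant multiple of the standard density in each chart.

Give $x,a,b,p$ the \emph{weights} $4,5,6,7$, so that conjugate coordinates have total weight $11$. The only quadratic terms of $\Theta$ are of types $ap$, $bp$ and $bb$. Therefore:
\begin{enumerate}
\item[(H1)] $d_s\Theta+\frac12\{\Theta,\Theta\}=0$;
\item[(H2)] the pullback of $\Theta$ to $\partial I$ vanishes at $c=0$;
\item[(H3)] every monomial of $\Theta$ has weight at least $12$.
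\end{enumerate}
Section \ref{sec:feyn} uses nothing else about $\Theta$.

Let $\cZ$ be the space of fields $\phi=(q,c)$ whose components are forms on $I$, with $c$ pulling back to zero on $\partial I$. It carries the homological vector field $Q=d+Q_\Theta$, where $Q_\Theta$ is the Hamiltonian vector field of $\Theta$. Its harmonic elements are
\[
u:\qquad x=\bar x,\quad b=\bar b,\quad a=y\,ds,\quad p=\xi\,ds .
\]
They form a space $\cZ_\red=T^*[1]\bR^{\dim G}$, with positions $(\bar x,y)$ and momenta $(\xi,\bar b)$. The 3d fields are the $\cZ$-valued forms on $\Sigma$. The residual fields $\cH$ are the $\cZ_\red$-valued harmonic forms.

\subsection{Observables}
An \emph{iterated integral} is a functional on $\cZ$ of the form
\[
\phi\longmapsto\int_{0=s_0\le s_1\le\dots\le s_m\le s_{m+1}=1}\psi\wedge\phi^{1}(s_{i_1})\wedge\dots\wedge\phi^{k}(s_{i_k}),
\]
where $\psi$ is a smooth form on the simplex, the $\phi^j$ are components of $\phi$, and $0\le i_j\le m+1$. Let $\cF$ be the space of formal sums of iterated integrals with finitely many terms for each $k$. It is preserved by $Q$. An \emph{observable} is a homogeneous $f\in\cF$ with $Qf=0$.

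Fix observables $f_1,\dots,f_n$, and closed forms $\sigma_j$ on $\Sigma$ of positive degree with $\sigma_i\wedge\sigma_j=0$. If $\sigma_j$ is a $2$-form, $\int_\Sigma\sigma_jf_j$ is an operator on the line $\{z\}\times I$, averaged over $z$. The full interaction is
\begin{equation}\label{inter}
\cI=\int_\Sigma\Big(\int_I\Theta+\sum_j\tau_j\sigma_jf_j\Big),
\end{equation}
where the $\tau_j$ are parameters of square zero, graded so that $\cI$ has degree $0$.

\subsection{Heat forms}
Let $\mathsf k_T$ be the heat kernel on forms of a compact Riemannian manifold, viewed as a form on the square of the manifold. The \emph{heat form} $K=\mathsf k_T-dT\wedge d^*\mathsf k_T$ is closed. Its value at $T=\infty$ is the kernel of the harmonic projection, and its integral over $T$ is the propagator in the Lorenz gauge. The heat form of a product is the product of the heat forms. We use the parameter $r=\sqrt{4\pi T}\in(0,\infty]$. The form $K$ is smooth in $1/r$ at $r=\infty$.

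On the interval we write $t$ for this parameter. Let $s$ be the position of the field $c$ and $s'$ that of $q$. With $\mathsf g(v)=e^{-\pi v^2}dv$, the method of images gives
\begin{equation}\label{KI}
K_I(t)=\sum_{j\in\mathbb Z}\Big(\mathsf g\Big(\frac{s-s'+2j}t\Big)+\mathsf g\Big(\frac{s+s'+2j}t\Big)\Big)=dk,
\end{equation}
\[
k(t;s,s')=s+\sum_{j\ge1}\frac2{\pi j}\,e^{-\pi j^2t^2/4}\sin(\pi js)\cos(\pi js').
\]
We have $0\le k\le1$, with $k=0$ at $s=0$ and $k=1$ at $s=1$. Moreover $k(\infty)=s$, and $k(0)$ is the step function $1_{s>s'}$, with value $\frac12$ on the interior of the diagonal. The heat form of the cylinder is $K_\Sigma(r)\wedge K_I(r/\eps)$.

\begin{lemma}\label{lem:heat}
Away from the diagonal, $K_\Sigma$ vanishes to infinite order at $r=0$. Near the diagonal, write its arguments as $z$ and $z'=\exp_z(rv)$. Then $K_\Sigma$ extends to a smooth form in $(r,z,v)$ for $r\ge0$, rapidly decreasing in $v$ with all its derivatives. Its pullback to $r=0$ is the Thom form of \cite{MQ},
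\[
\mathsf U=e^{-\pi|v|^2}(\nabla v_1\wedge\nabla v_2+\eu).
\]
\end{lemma}

\begin{proof}
By \cite[Chapter 2]{BGV}, there is an asymptotic expansion, valid with all derivatives,
\[
\mathsf k_T\sim r^{-2}e^{-\pi\,\mathrm{dist}^2/r^2}\sum_{j\ge0}r^{2j}\kappa_j .
\]
Here $\kappa_0$ is parallel transport times $1+O(\mathrm{dist}^2)$, and $\nabla\kappa_0=O(\mathrm{dist})$. Since $|v|=O(1/r)$, remainders of arbitrarily high order in $r$ are harmless.

As a form, parallel transport is $\vartheta_1\wedge\vartheta_2$, where $\vartheta$ is the transport of $dz'$ to $z$, minus $dz$. The Jacobi equation gives $\vartheta=r\nabla v+v\,dr+O(r^2)$. So the only singular term of $\mathsf k_T$ is
\[
e^{-\pi|v|^2}\,\frac{dr}r\wedge(v_1\nabla v_2-v_2\nabla v_1).
\]
In $dT\wedge d^*\mathsf k_T$, the only singular term arises when $d^*$ hits the exponential in front of $\kappa_0$. It is the same as in flat space, where $K=\mathsf g(v_1)\wedge\mathsf g(v_2)$ is smooth. So the two poles cancel.

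The pullback to $r=0$ is therefore $e^{-\pi|v|^2}(\nabla v_1\wedge\nabla v_2+\beta)$, where $\beta$ is the restriction of $\kappa_1$ to the diagonal. This form is closed only if $\beta=\eu$.
\end{proof}

The lemma also holds with $v=(z'-z)/r$ in a coordinate chart. Indeed, the change of variables is smooth, has polynomially bounded derivatives, and is the identity of $T\Sigma$ at $r=0$.

\subsection{Effective actions}
For an interaction $\cI$ and a propagator $P$, the effective action is defined by
\[
e^{W/\hbar}=\big(e^{\hbar\partial_P}e^{\cI/\hbar}\big)\big|_{\text{harmonic fields}},
\]
where $\partial_P$ contracts a field $c$ with its conjugate $q$. Thus $W$ is a sum over connected graphs $\Gamma$, weighted by $\hbar^{h(\Gamma)}/|\mathrm{Aut}\,\Gamma|$, where $h$ is the first Betti number. Edges from a vertex to itself are allowed. As in \cite{Co2}, we first restrict all Schwinger parameters to $r\ge\delta$ and then let $\delta\to0$.

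The sum of $(\text{weight}-11)$ over the vertices of $\Gamma$ equals the weight of its legs plus $11(h-1)$. By (H3), each coefficient of $W$ involves finitely many graphs. We need three instances of this construction.

\smallskip
\noindent\emph{The cylinder.} The interaction \eqref{inter} and the propagator $\int_rK_\Sigma(r)K_I(r/\eps)$ define $W_\eps$. If we regard $\eps$ as a variable and keep the $d\eps$ components, we get a form $\widetilde W=W_\eps+d\eps\,R_\eps$.

\smallskip
\noindent\emph{The interval.} Use the propagator $P_I=\int_tK_I$. Let $\Pi$ be the sum of the trees with vertices $\int_I\Theta$, and $\Lambda$ the sum of the one-loop graphs. They are formal functions on $\cZ_\red$ of degrees $2$ and $0$. Let $f_\red$ be the sum of the trees with one extra vertex $f$. Then $f_\red(u)=f(\phi_u)$, where $\phi_u$ is the formal solution of
\begin{equation}\label{fixed}
\phi_u=u-J\,Q_\Theta(\phi_u)
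\end{equation}
and $J$ is the Hodge homotopy of $\cZ$. By homotopy transfer (see \cite{Mn,Co2}), $f\mapsto f_\red$ intertwines $Q$ with $\{\Pi,\cdot\}$.

\smallskip
\noindent\emph{The surface.} Let $\pi$ be a formal Poisson structure on $\bR^{\dim G}$, let $e^\ell\,d\bar x\,dy$ be a formal density, and let $m_j$ be multivector fields. The PSM with these data is the theory with propagator $P_\Sigma=\int_rK_\Sigma$ and interaction
\begin{equation}\label{psm}
\int_\Sigma\Big(\pi+\hbar\,\eu\,\ell+\sum_j\tau_j\sigma_jm_j\Big).
\end{equation}
We normalize the density by $\ell(0)=0$. The effective action is again a function on $\cH$.

\section{Some properties of Feynman integrals on a product}\label{sec:feyn}

\subsection{A Gaussian identity}
For $w\in\bC$ and an even variable $u$, put $\mathsf U_u(w)=e^{-\pi|w|^2}(\frac i2dw\wedge d\bar w+u)$.

\begin{lemma}\label{lem:gauss}
Let $\mathsf B:\bR^k\to\bR^E$ be an injective linear map. For $r\in(0,\infty)^E$ and $\zeta\in\bC^k$, put $w_e=(\mathsf B\zeta)_e/r_e$. Then, as a differential form in $r$,
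\[
\int_{\zeta\in\bC^k}\ \prod_{e\in E}\mathsf U_u(w_e)=u^{|E|-k}.
\]
\end{lemma}

\begin{proof}
Both sides are polynomials in $u$, so we may take $u$ to be a nonzero number. The integrand is then $u^{|E|}\exp(-\pi|w|^2+\Omega/u)$, with $\Omega=\frac i2dw^T\wedge d\bar w$. Put
\[
\mathsf A=\mathrm{diag}(r_e^{-1})\,\mathsf B,\qquad \mathsf D=\mathrm{diag}(-dr_e/r_e),
\]
so that $dw=\mathsf Dw+\mathsf A\,d\zeta$ and $\mathsf D^2=0$. Let $\mathsf P$ be the orthogonal projection onto the image of $\mathsf A$. Put $\eta=\mathsf P\,dw$ and $\Xi=\mathsf{PDP}$. Since $(1-\mathsf P)dw=(1-\mathsf P)\mathsf Dw$ and $w=\mathsf Pw$,
\[
\Omega=\tfrac i2\,\eta^T\wedge\bar\eta+\tfrac i2\,w^T\mathsf D(1-\mathsf P)\mathsf D\,\bar w
=\tfrac i2\,\eta^T\wedge\bar\eta-\tfrac i2\,w^T\Xi^2\bar w .
\]
The second summand contains no $d\zeta$, and the $(k+1)$-st power of the first vanishes. So only the $k$-th power of the first contributes to the fibre integral. It gives $u^{-k}$ times the Euclidean volume of the complexified image of $\mathsf A$. The remaining Gaussian integral gives
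\[
u^{|E|-k}\det\Big(1+\frac i{2\pi u}\,\Xi^2\Big)^{-1}.
\]
Finally, $\Xi$ is a matrix of $1$-forms, so cyclicity of the trace gives $\tr\Xi^{2j}=-\tr\Xi^{2j}$ for all $j\ge1$. Hence the determinant is $1$.
\end{proof}

The proof is unchanged if $dw$ and $d\zeta$ are replaced by covariant differentials, since these differ by terms without $d\zeta$. So the lemma holds for the form $\mathsf U$ on $T\Sigma$, with $u=\eu$.

\subsection{The two factors of a Feynman integral}
Let $\Gamma$ have vertex set $V$ and edge set $E$. Its contribution to $W_\eps$ is a finite linear combination of integrals over $r\in(0,\infty]^E$ of forms $\Phi=F_\Sigma(r)\wedge F_I(r/\eps)$, where
\[
F_\Sigma(\Gamma;\psi_\Sigma)=\int_{\Sigma^V}\psi_\Sigma\wedge\prod_eK_\Sigma(r_e),\qquad
F_I=\int_{C}\psi_I\wedge\prod_eK_I(t_e).
\]
The smooth forms $\psi_\Sigma,\psi_I$ come from the vertices and the legs. The \emph{chamber} $C$ is a simplex of ordered points in $I$. Each vertex $\Theta$ gives one such point. An observable gives one point of $\Sigma$ but possibly several points of $I$, and its edges may also end at $0$ or $1$.

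We cut $(0,\infty]^E$ into \emph{sectors} by choosing the set of long edges, which have $r_e\ge1$, and an ordering $r_{e_1}\le\dots\le r_{e_m}\le r_{e_{m+1}}:=1$ of the others. The coordinates $\lambda_j=r_{e_j}/r_{e_{j+1}}$, together with $1/r_e$ for the long edges, compactify each sector to a cube. We call a form \emph{tame} if it extends smoothly to every cube. The threshold $1$ plays no special role.

On the face $\lambda_j=0$, the set of edges $\gamma=\{e_1,\dots,e_j\}$ shrinks. Up to sets of measure zero, the faces with a given $\gamma$ make up
\[
\mathcal S_\gamma=\mathbb P(\gamma)\times(0,\infty]^{E\setminus\gamma},\qquad \mathbb P(\gamma)=(0,\infty)^\gamma/\bR_{>0}.
\]

\begin{lemma}\label{lem:level}
Let $\Phi$ be a smooth $(n-1)$-form on $[0,1]^n$, and let $\lambda_S=\prod_{j\in S}\lambda_j$. As $\delta\to0$, the integral of $\Phi$ over $\{\lambda_S=\delta\}$ tends to the sum of its integrals over the faces $\{\lambda_j=0\}$, $j\in S$.
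\end{lemma}

\begin{proof}
Apply Stokes' theorem to $\{\lambda_S\le\delta\}$. The measure of this region tends to zero, and so does the measure of its intersection with each of the other faces.
\end{proof}

\begin{lemma}\label{lem:sigma}
The form $F_\Sigma(\Gamma;\psi)$ is tame. Its pullback to $\mathcal S_\gamma$ is
\[
F_\Sigma\Big(\Gamma/\gamma\,;\ \psi|_\gamma\wedge\prod_{\gamma'}\eu(z_{\gamma'})^{h(\gamma')}\Big).
\]
Here $\gamma'$ runs over the components of the subgraph $\gamma$, and $\psi|_\gamma$ is the restriction of $\psi$ to the locus where all vertices of each $\gamma'$ lie at one point $z_{\gamma'}$. In particular, the pullback involves neither the coordinates of $\mathbb P(\gamma)$ nor their differentials.
\end{lemma}

\begin{proof}
Fix a sector. For each short edge, use a cutoff to split $K_\Sigma$ into a \emph{near} part, supported very close to the diagonal, and a \emph{far} part. Far parts and long edges are smooth on the cube, and we absorb them into $\psi$. By a partition of unity, we may assume that each component of the graph of near edges lies in one coordinate chart.

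Go through the near edges in order of increasing $r_e$, and keep each edge which does not close a cycle. This gives a spanning forest. Every near edge $e$ joins two vertices which are connected by forest edges $f$ with $r_f\le r_e$. As integration variables, take the position of one root in each component, and the vectors $v_f=(z'_f-z_f)/r_f$ for the forest edges. The positions of all vertices are then polynomial in these variables and the $\lambda_j$. So are the rescaled vectors
\[
v_e=\sum_f\pm\frac{r_f}{r_e}\,v_f
\]
of all near edges. By Lemma \ref{lem:heat}, the integrand is smooth up to the boundary of the cube. The forest edges make it rapidly decreasing in the $v_f$. This proves tameness.

To compute the pullback to $\mathcal S_\gamma$, we may by continuity keep the edges outside $\gamma$ at positive length, and absorb them into $\psi$. The far parts of the edges of $\gamma$ vanish on the face. All vertices of a component $\gamma'$ lie at one point, $\psi$ does not depend on the $v_f$, and each edge $e$ of $\gamma'$ contributes $\mathsf U(v_e)$. The integral over the $v_f$ is that of Lemma \ref{lem:gauss}, with $\mathsf B$ the incidence matrix of $\gamma'$ with the root removed. It equals $\eu^{h(\gamma')}$.
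\end{proof}

\begin{lemma}\label{lem:int}
The form $F_I$ is tame.
\end{lemma}

\begin{proof}
Fix a sector. Long edges are smooth on the cube. For a short edge, \eqref{KI} expresses $K_I$ as a form that is smooth up to $t=0$ plus three Gaussians, with numerators $s-s'$, $s+s'$ and $s+s'-2$. Choose one of these four terms for each short edge.

Let $l_0,\dots,l_m\ge0$ be the gaps between consecutive points of the chamber, counting $0$ and $1$ as points. Up to sign, each numerator is a combination of gaps with nonnegative integer coefficients. Since $\sum l_i=1$, a partition of unity lets us assume that one gap is bounded away from zero. The Gaussians whose numerator contains this gap are smooth up to $t=0$, and the other gaps serve as coordinates.

For each of these other gaps, let $t_{(i)}$ be the least parameter of a remaining Gaussian whose numerator contains $l_i$. If there is none, let $t_{(i)}=1$. Put $l_i=t_{(i)}\hat l_i$. The gaps and the arguments of the remaining Gaussians are polynomial in the $\lambda_j$ and the $\hat l_i$. Each $\hat l_i\ge0$ is bounded either by $1$ or by the absolute value of one of these arguments. So the integrand is smooth up to the boundary of the cube and rapidly decreasing in the $\hat l_i$.
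\end{proof}

These two proofs show that all Feynman integrals of Section \ref{sec:ft} converge absolutely, jointly in the positions and the Schwinger parameters. So the cutoff $\delta$ can be removed, and the integrations can be performed in any order.

\subsection{The limit of a short interval}

\begin{theorem}\label{thm:limit}
As $\eps\to0$, each coefficient of $W_\eps$ converges to the corresponding coefficient of the 2d effective action with interaction
\begin{equation}\label{limitint}
\int_\Sigma\Big(\Pi+\hbar\,\eu\,\Lambda+\sum_j\tau_j\sigma_j(f_j)_\red\Big).
\end{equation}
Each coefficient of $R_\eps$ is integrable on $(0,1]$.
\end{theorem}

\begin{proof}
Treat $\eps$ as the parameter of one more short edge. On a sector for $E\sqcup\{\eps\}$, the sector coordinates of $r$ and those of $t=r/\eps$ are monomials in the coordinates of the cube. By Lemmas \ref{lem:sigma} and \ref{lem:int}, $\Phi=F_\Sigma(r)\wedge F_I(r/\eps)$ is tame for $E\sqcup\{\eps\}$. Its top-degree component is bounded on each cube, which proves the statement about $R_\eps$.

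The function $\eps$ is also a monomial. By Lemma \ref{lem:level}, the integral of $\Phi$ at fixed $\eps$ tends to the sum, over all $\gamma\subset E$, of its integrals over the faces where $\gamma\sqcup\{\eps\}$ shrinks. Such a face has coordinates $t_e\in(0,\infty)$ for $e\in\gamma$, and $r_e\in(0,\infty]$ for $e\notin\gamma$.

On this face $t_e=\infty$ for $e\notin\gamma$, so these edges have $K_I=ds$, and $F_I$ depends only on the first group of coordinates. By Lemma \ref{lem:sigma}, $F_\Sigma$ depends only on the second group. We can therefore integrate the two factors separately. The result is the Feynman integral in which the edges of $\gamma$ carry $\delta_\Sigma\wedge P_I$ and the other edges carry $P_\Sigma\wedge ds$, with the rule
\begin{equation}\label{rule}
\text{each independent cycle of delta forms }\delta_\Sigma\text{ gives a factor }\eu .
\end{equation}
No extra signs occur, because $K_\Sigma$, $\delta_\Sigma$ and $\eu$ are even, and every edge parameter keeps its orientation.

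Now $P_\Sigma\wedge ds$ is the propagator of the 2d theory with target $\cZ_\red$. Since $e^{\hbar\partial_{P+P'}}=e^{\hbar\partial_P}e^{\hbar\partial_{P'}}$, the sum over pairs $(\Gamma,\gamma)$ is the Feynman expansion of that theory. Its vertices are the connected graphs of the interval theory, each multiplied by $(\hbar\,\eu)^h$. We have $\eu^2=0$, $\eu\wedge\sigma_j=0$ and $\sigma_i\wedge\sigma_j=0$. So the only surviving vertices are trees with at most one observable, and one-loop graphs with none. Their sum is \eqref{limitint}.
\end{proof}

\begin{remark}
The limiting propagator $\delta_\Sigma\wedge P_I+P_\Sigma\wedge ds$ belongs to a gauge of the kind used in \cite{CC}. The $ds$-components of $x$ and $b$ vanish in it, and those of $a$ and $p$ are constant. Rule \eqref{rule} supplies the missing value of $\delta(0)$.
\end{remark}

\subsection{The master equation}
Define
\begin{equation}\label{anomaly}
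\cA=\frac12\int_\Sigma\eu\wedge\big(\md_\nu(q|_{s=0})+\md_\nu(q|_{s=1})\big).
\end{equation}

\begin{theorem}\label{thm:master}
For $\eps>0$,
\[
(d_\eps+\hbar\Delta)\,e^{\widetilde W/\hbar}=\pm\big(e^{\hbar\partial_P}(\cA\,e^{\cI/\hbar})\big)\big|_{\cH}.
\]
\end{theorem}

\begin{proof}
With the cutoff $r_e\ge\delta$, all kernels are smooth and satisfy the boundary conditions. Since the heat form is closed, the usual algebraic identity \cite[Chapter 5]{Co2} holds:
\[
(d_\eps+\hbar\Delta)\,e^{\widetilde W^\delta/\hbar}=\big(e^{\hbar\partial_{P^\delta}}(d+\hbar\Delta_\delta)\,e^{\cI/\hbar}\big)\big|_\cH .
\]
Here $d$ is the de Rham differential acting on the fields, and $\Delta_\delta$ is contraction with the heat form at $r=\delta$. The term with $\Delta_\delta$ is a sum over graphs of the integrals of $\Phi$ over $\{\min_er_e=\delta\}$. By Lemma \ref{lem:level}, it tends to the sum of the integrals over the faces $\mathcal S_\gamma$, $\gamma\ne\emptyset$.

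\smallskip
\emph{Reduction to walls.} By Lemma \ref{lem:sigma}, we may first integrate $F_I$ over $\mathbb P(\gamma)$, keeping the other parameters fixed and positive. Let $\psi$ be the product of $\psi_I$ and the kernels of the other edges. On each open chamber, put $k_\delta=k(\delta)-k(0)$, the integral of $K_I$ over $0<t<\delta$. This function is bounded by $1$, extends smoothly to the closed chamber, and tends to $0$ in its interior as $\delta\to0$.

In the interior of a chamber, $K_I$ vanishes at $t=0$. Stokes' theorem on $[0,\delta]^\gamma$ then shows that the integral of $\prod_{e\in\gamma}K_I$ over $\{\max t_e=\delta\}$ is $\pm d\prod_{e\in\gamma}k_\delta$. By Lemma \ref{lem:int}, the integral of $F_I$ over $\mathbb P(\gamma)$, summed over chambers, is therefore
\[
\pm\lim_{\delta\to0}\ \sum_C\int_Cd\Big(\prod_{e\in\gamma}k_\delta\Big)\wedge\psi .
\]
Integrate by parts. The term with $d\psi$ tends to zero by dominated convergence. On a wall of a chamber, either two points collide or one point reaches $\partial I$. The wall term tends to zero unless every edge of $\gamma$ joins the two colliding points, or, in the second case, joins the moving point to itself or to the endpoint it reaches.

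\smallskip
\emph{A single edge between two vertices.} If both vertices are observables, the term vanishes because $\sigma_i\wedge\sigma_j=0$. Otherwise the heat kernel tends to the delta form, and these terms add up to insertions of $\frac12\{\Theta,\Theta\}$ and $\tau_j\sigma_jQ_\Theta f_j$. They cancel the terms containing $d$, by (H1), (H2), $Qf_j=0$ and $d\sigma_j=0$.

\smallskip
\emph{The other cases.} Any other $\gamma$ that survives on a wall is connected, and it has $h(\gamma)\ge1$ or contains two observables. By Lemma \ref{lem:sigma}, it contributes only if $h(\gamma)=1$ and it contains no observable. Two possibilities remain.

The first is a double edge between two vertices $\Theta$. On the two sides of the wall, each factor $k_\delta$ tends to opposite values $\pm\frac12$. The product of the two factors has no jump, and $\psi$ is continuous across the wall. So the two wall terms cancel.

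The second is an edge from a vertex $\Theta$ to itself. Then $k_\delta(s,s)$ equals $-\frac12$ at $s=0$ and $\frac12$ at $s=1$, so the limit is $\frac12(\psi|_{s=0}+\psi|_{s=1})$. Lemma \ref{lem:sigma} supplies a factor $\eu$. The edge contracts a field $c$ of $\Theta$ with its conjugate $q$. On the boundary, the terms with $ds$ and all remaining fields $c$ vanish. What is left is the divergence of $d_*$ in our charts, which is $\md_\nu$. This term is $\pm\cA$.
\end{proof}

\section{Lie-theoretic result and field-theoretic application}\label{sec:lie}

\subsection{Trees and wheels on the interval}
For small $(\bar x,y)$, consider the $A$-path whose shifted fibre coordinate is the constant $y$ and whose base path $X$ has average $\bar x$:
\begin{equation}\label{path}
X'=\rho(X)y+\mathsf v(X),\qquad \av X:=\int_0^1X\,ds=\bar x .
\end{equation}
It exists and is unique by the implicit function theorem, since $\mathsf v$ vanishes to second order. Let $\kappa(\bar x,y)\in G$ be its class. Then $\kappa(0)=g$.

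\begin{proposition}\label{prop:lie}
The map $\kappa$ is a local diffeomorphism at $0$. As formal series, $\Pi=\kappa^*\pi_G$, and $e^\Lambda\,d\bar x\,dy$ is a constant multiple of $\kappa^*\mu_\nu$.
\end{proposition}

\begin{proof}
Count the factors $p$ and $b$. The vertex $\Theta_A$ has one, $\Theta_*$ has two, and every edge uses up one. So a connected graph with $h$ loops and $n_*$ vertices $\Theta_*$ has order $1+n_*-h$ in $(\xi,\bar b)$. This order is also its degree, which is $2-2h$. Hence the trees in $\Pi$ have exactly one vertex $\Theta_*$, and the graphs in $\Lambda$ have none.

\smallskip
\emph{Trees.} It follows that $\Pi(u)=\int_I\Theta_*(\phi^A_u)$, where $\phi^A_u$ solves \eqref{fixed} with $\Theta$ replaced by $\Theta_A$. Since $J$ takes values in $0$-forms, the $1$-form components of $\phi^A_u$ are those of $u$. The equations for the $0$-form components of $a$ and $p$ are homogeneous in these components, which therefore vanish. The other two equations say that $X$ and $B$ satisfy the equations of motion of $\Theta_A$, with averages $\bar x$ and $\bar b$. Thus, after undoing the shift, $\phi^A_u$ lies in $\cC$ and covers the path \eqref{path}.

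The Liouville form of (L2) pulls back under $u\mapsto\phi^A_u$ to
\[
\int_0^1(\xi\,\delta X+B\,\delta y)\,ds=\xi\,\delta\bar x+\bar b\,\delta y .
\]
So the composite $\cZ_\red\to\cC\to T^*[1]G$ preserves Liouville forms. Hence $\kappa$ is a local diffeomorphism, and the composite is its cotangent lift. By (L2), $\Pi=\kappa^*\pi_G$.

\smallskip
\emph{Wheels.} The function $\Lambda$ is a sum of wheels whose vertices are given by the Hessian of $\Theta_A$ at the path \eqref{path}. This Hessian has a block $p$--$x$, a block $b$--$a$ and a block $p$--$a$. Its block $b$--$x$ contains $ds\wedge ds$ and vanishes. So the block $p$--$a$ cannot occur in a wheel.

Write the linearized equations given by the other two blocks as $\delta X'=\mathsf M\,\delta X$ and $\beta'=\mathsf N\beta$. Since $x$ is even and $a$ is odd,
\[
e^\Lambda=\frac{\det(1-J_a\mathsf N)}{\det(1-J_x\mathsf M)} .
\]
Here $J_a$ has kernel $1_{s>s'}-s$, and $J_x=-J_a^T$. The determinants stand for the series $\exp\tr\log$, with $1_{s>s}=\frac12$.

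Let $U'=\mathsf MU$ and $V'=\mathsf NV$, with $U(0)=V(0)=1$. Let $J_0$ be the operator with kernel $1_{s>s'}$. Only the first power of $J_0\mathsf M$ has a nonzero trace, so
\[
\det(1-J_0\mathsf M)=\exp\Big(-\frac12\int_0^1\tr\mathsf M\,ds\Big)=\det U(1)^{-1/2}.
\]
Next, $J_x=J_0-\av\circ J_0$ differs from $J_0$ by an operator of finite rank, and $(1-J_0\mathsf M)^{-1}1=U$. Therefore
\[
\det(1-J_x\mathsf M)=\det U(1)^{-1/2}\,\det(\av U).
\]
Applying the same formula to $-\mathsf N^T$ and transposing, we obtain
\begin{equation}\label{oneloop}
e^\Lambda=\big(\det U(1)\det V(1)\big)^{1/2}\ \frac{\det(\av V^{-1})}{\det(\av U)} .
\end{equation}

\smallskip
\emph{Haar densities.} Let $\mu_1$ and $\mu_2$ be the densities on $G$ obtained from the two identifications \eqref{haar}, using the standard densities of our charts at $s=0$ and $s=1$. Then $\mu_\nu$ is a constant multiple of $(\mu_1\mu_2)^{1/2}$.

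Vary $y$ and solve $\beta'-\mathsf N\beta=\delta y$ as in (L1). If $X(0)$ is fixed, then $\beta(1)=V(1)(\av V^{-1})\delta y$. If $X(1)$ is fixed, then $\beta(0)=-(\av V^{-1})\delta y$. Hence
\[
\kappa^*\mu_1=\det V(1)\det(\av V^{-1})\,dX(0)\,dy,\qquad
\kappa^*\mu_2=\det(\av V^{-1})\,dX(1)\,dy .
\]
At fixed $y$, we have $d\bar x=\det(\av U)\,dX(0)$ and $dX(1)=\det U(1)\,dX(0)$. So $\kappa^*(\mu_1\mu_2)^{1/2}$ is the right-hand side of \eqref{oneloop} times $d\bar x\,dy$.
\end{proof}

\subsection{Field-theoretic application}

\begin{proposition}\label{prop:obs}
The map $f\mapsto f_\red$ is a surjective quasi-isomorphism from $(\cF,Q)$ to the formal functions on $\cZ_\red$ with differential $\{\Pi,\cdot\}$.
\end{proposition}

\begin{proof}
Filter both complexes by weight. The filtrations are complete. By (H3), both $Q_\Theta$ and $\{\Pi,\cdot\}$ raise the weight. By \eqref{fixed}, the associated graded map is the restriction of functionals to $\cZ_\red$, with differential $d$ on the source and $0$ on the target. This map is surjective.

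Let $\mathsf H$ be the harmonic projection of $\cZ$. The kernels of $J$ and $\mathsf H$ are smooth on each side of the diagonal. So composing one argument of an iterated integral with $J$ or $\mathsf H$ gives a sum of iterated integrals. On $k$-linear functionals, the symmetrization of
\[
\sum_{j=1}^k\mathsf H^{\otimes(j-1)}\otimes J\otimes1^{\otimes(k-j)}
\]
is a homotopy between the identity and $\mathsf H^{\otimes k}$. Thus the associated graded map is a surjective quasi-isomorphism, and so is the original map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Convergence of the Feynman integrals follows from Lemmas \ref{lem:sigma} and \ref{lem:int}. By Proposition \ref{prop:lie}, the interaction \eqref{limitint} is the interaction \eqref{psm} of the PSM with target $(G,\pi_G,\mu_\nu)$ in the chart $\kappa$. So Theorem \ref{thm:limit} gives (a).

If $\md_\nu=0$ or $\eu=0$, then $\cA=0$. The two components of the identity in Theorem \ref{thm:master} are then the two equations in (b). By Theorem \ref{thm:limit}, the first passes to the limit $\eps=0$, and the second can be integrated from $0$ to $\eps$. This proves (b).

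A surjective quasi-isomorphism is surjective on cocycles. So (c) follows from Propositions \ref{prop:lie} and \ref{prop:obs}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Lie bialgebras}\label{sec:bialg}
Let $M$ be a point, so that the CSM is Chern--Simons theory for the double $\g\bowtie\g^*$. Expand around the zero path. Then $\kappa$ is the exponential chart, $\mathsf N=\pm\ad_y$, and \eqref{oneloop} becomes
\[
e^{\Lambda(y)}=\det\frac{\sinh(\ad_y/2)}{\ad_y/2}.
\]
So Chern--Simons theory on $\Sigma\times I$ reduces to the PSM of the Poisson--Lie group $G$, and the term $\hbar\int_\Sigma\eu\,\Lambda$ is the only correction at any loop order.

Take a finite-dimensional representation of the double, with a vector $v$ and a covector $v^*$ which are both annihilated by $\g^*$. The Wilson line $f=\langle v^*,\mathrm{Hol}_I(\phi)v\rangle$ is an observable. The $1$-form part of $\phi_u$ is $y\,ds$, so $f_\red=\langle v^*,\exp(y)v\rangle$. Thus Wilson lines stretched across the cylinder have the same correlators as these Casimir functions of $G$, in the sense of Theorem \ref{main}.

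The modular cocycle is the character $\tr\ad$ of $\g^*$, up to sign. Suppose that it is nonzero and that $\chi(\Sigma)\neq0$. By Theorem \ref{thm:master}, the master equation then fails at order $\hbar$ by a term whose linear part is $\pm\chi(\Sigma)\tr\ad_{\bar b}$. The tree-level effective action is at least cubic, so its bracket with a correction of order $\hbar$ has no linear part. Hence this anomaly cannot be removed.

\subsection{The case of trivial $A$}
Suppose that the anchor and bracket of $A$ vanish. Then $G=A$, with fibrewise addition and the linear Poisson structure. In charts independent of $s$, we have $U=V=1$ and $\Lambda=0$. So the field redefinition of \cite{CQZ}, which integrates $a$ and $p$ along $I$, receives no quantum correction.

\subsection{Symplectic groupoids}
Let $A=T^*_\pi M$ and $A^*=TM$. The canonical Berezinian $\nu$ of $T[1]M$ is preserved by the de Rham differential, so there is no anomaly on any surface. The source and target fibres of $G$ are symplectically orthogonal, and it follows that $\mu_\nu$ is the Liouville density. Thus the one-loop determinant \eqref{oneloop} is, up to a constant, the Pfaffian of the symplectic form in the chart $\kappa$. For every integrable Poisson manifold, the CSM of $T^*_\pi M\oplus TM$ on $\Sigma\times I$ is therefore perturbatively equivalent to the PSM of its symplectic groupoid with the Liouville measure.

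\end{document}
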